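# Efficient Multi-Item Auctions for Dependent Items: Tractability via Locality

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a polynomial-time approximation scheme for multi-item revenue maximization with strongly dependent items. A fixed number of independent additive bidders have values for $m$ items in a fixed finite subset of $[0,1]$. Each bidder's values come from a Markov Random Field or Bayesian network of bounded pathwidth, with any number of latent variables and interactions of any strength. From $O(\log m)$ samples, and with no knowledge of the graphs, we compute an exactly Bayesian incentive compatible mechanism whose revenue is within $\varepsilon m$ of the optimum. If all values are positive, this gives a $(1-\varepsilon)$-approximation. Earlier near-optimal algorithms for graphical models take exponential time.

The algorithm rests on a locality theorem: a near-optimal auction can be assembled from truthful menus that each involve a constant number of items. Among minor-closed classes of graphs, this holds exactly for those of bounded pathwidth. We also show that bounded in-degree, which suffices for polynomial sample complexity, does not suffice for polynomial time if one-way functions exist.

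## 1 Introduction

A seller with several items would like to compute a revenue-maximizing auction, and to do so from data. For one item and independent bidders, Myerson [20] gives the answer. For $m$ items, an optimal auction can be found in time polynomial in the number of bidder types [8], but that number is exponential in $m$. Exact optimization is #P-hard even for one additive buyer with independent values [10].

Most positive results assume that a bidder's values are independent across items. Simple mechanisms then earn a constant fraction of the optimal revenue [2], and polynomially many samples suffice to learn a near-optimal auction [14]. Under arbitrary dependence, both statements fail [15, 12].

Brustle, Cai and Daskalakis [7] proposed graphical models as a middle ground. They proved that polynomially many samples suffice for Markov Random Fields (MRFs) with small hyperedges and for Bayesian networks of small in-degree. Their procedure selects a prior from an exponentially large cover, and then needs an optimal mechanism for that prior. Both steps take exponential time. The simple mechanisms known for MRFs lose a factor that grows with the strength of the interactions [9, 19]. This leaves the algorithmic question open.

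> **Goal I:** Compute and learn near-optimal auctions in polynomial time when the items are strongly dependent.

It is not even clear that such auctions have short descriptions. So Goal I calls for a structural result.

> **Goal II:** Find a small family of mechanisms that contains a near-optimal one, and determine which dependence structures it covers.

### 1.1 Our Results

Our priors are *width-$K$ sources*: in some order of the items, the values are emitted by a hidden Markov chain with $K$ states and arbitrary time-varying transitions. Every graphical model of bounded pathwidth over a bounded alphabet has this form. Examples include the Naive Bayes model that motivates [7], mixtures of a bounded number of product distributions, product taxonomies of bounded depth, and hidden Markov models. We make no mixing or positivity assumption.

**Locality (cf. Goal II).** In an *$s$-local* mechanism, each bidder faces a weighted sum of truthful menus, each involving at most $s$ items. We prove that such mechanisms lose at most $\varepsilon m$ revenue per bidder against the best Bayesian incentive compatible (BIC) mechanism, for an $s$ that depends only on $K$ and $\varepsilon$ (Theorem 2). The guarantee degrades gracefully if the prior is merely close to a source in Wasserstein distance.

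**Learning in polynomial time (cf. Goal I).** The best $s$-local mechanism solves a linear program that involves only the $s$-wise marginals of the priors. We can therefore find it without learning the graph, the order of the items, or the latent variables (Theorem 3). To our knowledge, this is the first polynomial-time approximation scheme even for one buyer whose values form a known Markov chain.

| Result | Item dependence | Revenue loss | Incentives | Samples | Time |
|---|---|---|---|---|---|
| [14] | none | $\varepsilon$ | approximately BIC | $\mathrm{poly}(m)$ | exponential |
| [7] | bounded in-degree or hyperedge size | $\varepsilon$ | approximately BIC | $\mathrm{poly}(m)$ | exponential |
| Theorem 3 | bounded pathwidth | $\varepsilon m$ | exactly BIC | $O(\log m)$ | $\mathrm{poly}(m)$ |

*Table 1: Learning near-optimal auctions, with all parameters other than $m$ fixed.*

**Limits.** Locality fails on trees of unbounded depth (Theorem 4), so pathwidth is its exact boundary among minor-closed graph classes. For networks of in-degree two, no efficient learner of any kind exists, assuming one-way functions (Theorem 5).

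Some remarks on scope are needed. Our error is $\varepsilon$ per item, the number $n$ of bidders is fixed, and the exponent of the running time is $\exp(\mathrm{poly}(nK/\varepsilon))$. Thus we do not subsume the sample bounds of [7]. For one buyer with independent items, an error of $\varepsilon m$ is easy to achieve by bundling [1, 3], so all of the difficulty here comes from dependence. We leave open whether general trees admit an approximation scheme through non-local mechanisms.

### 1.2 Roadmap and Technical Ideas

**From chains to shallow trees (Section 3).** A hidden chain can have memory on several time scales, and these scales can vary along the chain. We run the chain from all $K$ states at once and track how many trajectories remain distinct. While this number stays put, one slow variable explains all long-range dependence. The number can fall only $K-1$ times. As a result, the source is close to a latent tree of depth $O(K)$.

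**Why is averaging not enough?** One might restrict an optimal mechanism to a few items by averaging out the others. This destroys incentives, because the mechanism may use bids on some items to discipline bids on others. We have to choose small groups of items in which this discipline survives.

**Locality (Section 4).** We sample a group by walking down the latent tree and branching many times at each node. Within such a group, a bidder gains almost nothing over misreporting *stagewise*, one latent variable at a time. Every stagewise misreport can also be carried out in the original auction, where it is unprofitable. A matching argument then gives an exactly truthful menu for each group.

Section 5 gives the learning algorithm, and Section 6 the two lower bounds. Appendix A discusses related work and the origins of our tools.

## 2 Preliminaries

**Auctions.** There are $n$ additive bidders and $m$ items. Bidder $i$'s type $v_i\in\Sigma^m$ is drawn from $D_i$, independently of the other types, where $\Sigma\subset[0,1]$ is finite. A mechanism maps bids to a random allocation and nonnegative payments.

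Let $\pi_i(b)\in[0,1]^m$ and $P_i(b)$ be bidder $i$'s expected allocation and payment when she bids $b$ and the others bid truthfully. The mechanism is *BIC* if
$$v\cdot\pi_i(v)-P_i(v)\ge v\cdot\pi_i(b)-P_i(b)\qquad\text{for all } i \text{ and all } v,b\in\Sigma^m.$$
It is *interim individually rational (IR)* if the left side is always nonnegative. It is *ex-post IR* if a truthful bidder never pays more than her realized value. We write $\mathrm{OPT}(D)$ for the best revenue of a BIC and interim IR mechanism.

**Distance.** The Wasserstein distance $W$ between two distributions is the least value of $\mathbb E\|v-v'\|_1$ over their couplings. Distributions on $[0,1]^m$ are *$\delta$-close* if their distance is at most $\delta m$.

**Definition 1 (Source).** A distribution on $[0,1]^m$ is a *width-$K$ source* if, after reordering the items, $v_t=f_t(Y_t)$. Here $Y_0,\dots,Y_m$ is a Markov chain on $[K]$ with a fixed start and arbitrary time-dependent transitions.

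Consider an MRF with at most $q$ states per node whose graph has pathwidth $w$. For a Bayesian network, use the moral graph. The assignments to the bags of a path decomposition form a Markov chain. Choosing, for each item, a bag that contains it exhibits a source of width $q^{w+1}$, however many nodes are latent.

A *group* is a tuple $S\in[m]^s$, with repetitions allowed. We write $v_S=(v_{S_1},\dots,v_{S_s})$ and $\Sigma_S=\{v_S:v\in\Sigma^m\}$. A *slot* of item $j$ is a pair $(S,k)$ with $S_k=j$.

**Definition 2 (Local Mechanism).** An *$s$-local mechanism* consists of:

- weights $y_{i,S}\ge0$ and payments $P_{i,S}(a)$, for each bidder $i$, group $S$ and $a\in\Sigma_S$;
- for each item $j$, probabilities $w_\theta$ over lists $\theta=(\theta_1,\dots,\theta_n)$ of slots of $j$, under which $\theta_i=(S,k)$ has probability $y_{i,S}$;
- numbers $g_{\theta,i}(\mathbf a)\ge0$ with $\sum_i g_{\theta,i}(\mathbf a)\le w_\theta$, where $\mathbf a$ lists each bidder's bids on her group in $\theta$.

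To sell item $j$, the seller draws $\theta$ and gives the item to bidder $i$ with probability $g_{\theta,i}(\mathbf a)/w_\theta$. A bidder $i$ who bids $b$ pays $\sum_S P_{i,S}(b_S)$. Define $X_{i,S}(a)\in\mathbb R^s$ by
$$X_{i,S,k}(a)=\sum_{\theta:\,\theta_i=(S,k)}\mathbb E_{\mathbf a_{-i}}\big[g_{\theta,i}(a,\mathbf a_{-i})\big],$$
where the other bidders are truthful. For all $a,b\in\Sigma_S$ we require
$$0\le P_{i,S}(a)\le a\cdot X_{i,S}(a),\tag{1}$$
$$a\cdot X_{i,S}(a)-P_{i,S}(a)\ \ge\ a\cdot X_{i,S}(b)-P_{i,S}(b).\tag{2}$$

Summing over groups shows that a local mechanism is BIC and interim IR. The weights of the slots of each item sum to $1$. Hence $\sum_S y_{i,S}=m/s$, and (1) gives $P_{i,S}\le s\,y_{i,S}$.

**Definition 3 (Tree Model).** A *tree model* is a rooted tree whose leaves are the items, with a finite-valued variable $Z_t$ at each internal node $t$. The *history* $A_t$ of a node lists the variables on the path from the root to $t$, inclusive.

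The variables are drawn from the top down. Given everything drawn so far, the law of $Z_t$ depends only on the history of its parent. Item $j$ has a value $\hat v_j(A_j)\in[0,1]$. We write $\omega$ for the list of all variables and $m_t$ for the number of leaves below $t$.

The *depth* is the largest number of internal nodes on a root-to-leaf path. The model has *alphabet $R$* if each variable takes at most $R$ values. We consider only histories of positive probability.

**Definition 4 (Separation).** Let $\ell_t=\ln(2H_t)$, where $H_t$ is the number of histories of $t$. A tree model is *$(\gamma,\Lambda)$-separated* if every internal node $t$ has $\ell_t\le\Lambda$, and every internal child $c$ of $t$ has $m_c\le\gamma^2m_t/\ell_t$.

## 3 Approximating Sources by Shallow Trees

**Theorem 1 (Tree Approximation).** *Let $K\ge2$ and $0<\gamma<1/3$. Every width-$K$ source is $14K\gamma$-close to a $(\gamma,\Lambda)$-separated tree model of depth at most $3K$, where $\Lambda=\exp(\mathrm{poly}(K/\gamma))$.*

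We first bound the depth and then enforce separation.

### 3.1 Bounding the Depth

Write $Y_t=F_t(Y_{t-1})$, where $F_t(a)$ is drawn from the step-$t$ transition law out of $a$, independently for all $t$ and all $a$. Append a last step that has no item and whose map is a fixed constant.

For an interval $I$ of steps, let $G_I$ be the composition of its maps and $\mathrm{rk}(I)$ the size of the image of $G_I$. Enlarging an interval cannot increase its rank. Let $|I|$ be the number of items in $I$. The *ends* of $I$ are the states just before and just after it. Set
$$L=\lceil1/\gamma\rceil,\qquad T=\lceil\gamma^{-1}\ln(1/\gamma)\rceil,\qquad R=K^{2T+1}.$$

Call $I$ *$(d,e)$-simple* if there are tree models $Q_I^b$ with alphabet $R$, one for each value $b$ of the ends and all on the same tree of depth at most $d$, such that
$$\mathbb E_b\,W\big(\mathrm{law}(v_I\mid b),\,Q_I^b\big)\le e|I|.$$

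A single step is $(0,0)$-simple. A union of at most $2T$ consecutive $(d,e)$-simple intervals is $(d+1,e)$-simple. To see this, put all their ends in a new root variable. Given this variable, the intervals are independent, and the law of each depends only on its own ends.

The next lemma handles arbitrarily long unions, provided the rank does not fall.

**Lemma 1.** *Let $B$ be a union of consecutive $(d,e)$-simple intervals $I_1,\dots,I_M$. Suppose that $\Pr[\mathrm{rk}(I_i)>r]\le\gamma$ for all $i$, and that $\Pr[\mathrm{rk}(B)<r]\le\gamma$. Then $B$ is $(d+2,\,e+13\gamma)$-simple.*

*Proof.* Write $G_i=G_{I_i}$. Let $U_0$ be the state before $I_1$, and $U_i$ the state after $I_i$. For each $i\ge2$, draw $U'_{i-1}$ from the law of $U_{i-1}$ given $U_1$, using fresh randomness. We claim that
$$\Pr[G_i(U'_{i-1})\ne U_i]\le6\gamma.\tag{3}$$

Place a particle on each point of the image of $G_1$, and move the particles by the maps of $I_2,\dots,I_{i-1}$. Let $E$ be the event that there are exactly $r$ particles, that $\mathrm{rk}(I_i)=r$, and that $G_i$ sends the particles to distinct points. This event holds whenever $\mathrm{rk}(I_1)\le r$, $\mathrm{rk}(I_i)\le r$ and $\mathrm{rk}(B)\ge r$. So $\Pr[E]\ge1-3\gamma$.

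On $E$, the particles never meet. Particles at different states use independent entries of the maps. Hence each family of non-meeting trajectories has the same probability if the particles instead move independently, and $E$ has probability at least $1-3\gamma$ for independent particles too.

One particle starts at $U_1$. Replace it by an independent copy. With probability at least $1-6\gamma$, the event $E$ holds both before and after the replacement. In that case $G_i$ sends the particle and its copy to the same point, namely the only point of its image that the other $r-1$ particles miss. This proves (3).

Now choose a residue modulo $L$ such that the intervals $I_i$ with $i\ge2$ in that residue class contain at most $|B|/L$ items. Cut just before each of these intervals. This splits $B$ into *runs* of at most $L$ intervals. Modify the process by starting each run after the first from its fresh state $U'_{i-1}$, keeping the same maps. Given $(U_0,U_1)$, the modified runs are independent, and each has its original law.

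By (3), a modified run agrees with the original after its first interval, except with probability $6\gamma$. The expected $\ell_1$ error is therefore at most $7\gamma|B|$.

The two processes have the same law of ends, and their ends differ with probability at most $6\gamma$. Their laws of ends therefore also coincide on the event where the ends differ. We may recouple them on that event so that the ends always agree, at an extra cost of at most $6\gamma|B|$.

Finally, condition on the ends of the modified process. Put $U_1$ at the root. The runs are independent given the root, since the final state belongs to the last run alone. Give each run a node that lists the ends of its intervals, and attach the models $Q_{I_i}^b$ below it. The ends of each $I_i$ have their original law, so this costs at most $e|B|$. ∎

**Lemma 2.** *Every width-$K$ source is $13K\gamma$-close to a tree model of depth at most $3K$ and alphabet $R$.*

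*Proof.* For $r=K,K-1,\dots,1$, we partition the steps into intervals $I$ that satisfy $\Pr[\mathrm{rk}(I)>r]\le\gamma$ and are $\big(3(K-r),\,13(K-r)\gamma\big)$-simple. For $r=K$, use single steps.

Suppose we have the partition for some $r\ge2$, and scan it from the left. Let $B$ be the longest union of the next intervals, possibly empty, with $\Pr[\mathrm{rk}(B)<r]\le\gamma$. Let $I$ be the interval that follows $B$. It exists because the last interval has rank one. Record the pair $(B,I)$ and continue after $I$.

The union of each pair has rank below $r$ with probability more than $\gamma$, independently across pairs. Merge the pairs in consecutive batches of $T$. A full batch has rank at least $r$ with probability at most $(1-\gamma)^T\le\gamma$, and the last batch has rank one. By Lemma 1 and the rule for unions of $2T$ intervals, the depth grows by at most $3$ and the error by at most $13\gamma$. This gives the partition for $r-1$.

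For $r=1$, Lemma 1 applies to the whole chain, whose ends are deterministic. ∎

### 3.2 Separating the Scales

**Lemma 3.** *Every tree model of depth at most $h$ and alphabet $R$ is $\gamma$-close to a $(\gamma,\Lambda)$-separated model of depth at most $h$, where*
$$\Lambda=2\left(\frac{1+h\ln R}{\gamma^2}\right)^{h\lceil h^2/\gamma\rceil}.$$

The idea is to find a range of subtree sizes that few items use, and to merge all larger nodes into one. The proof is in Appendix B. Lemmas 2 and 3 together prove Theorem 1.

## 4 Locality of Near-Optimal Auctions

**Theorem 2 (Locality).** *For every $K\ge2$ and $\varepsilon\in(0,1)$ there is an $s=\exp(\mathrm{poly}(K/\varepsilon))$ such that the following holds for all $n$, $m$ and $\Sigma$. If each $D_i$ is $\delta_i$-close to a width-$K$ source, then some $s$-local mechanism has revenue at least*
$$\mathrm{OPT}(D)-m\sum_{i=1}^n\big(\varepsilon+4\sqrt{\delta_i}\big).$$

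The proof has three steps.

- **Step (i):** In a random group, misreporting is hardly more powerful than misreporting stagewise (Lemma 4).
- **Step (ii):** A rule that deters stagewise misreports yields exactly truthful menus (Lemma 5).
- **Step (iii):** Averaging an optimal mechanism gives such a rule (Lemma 6).

Until the final proof, we consider one bidder with prior $D$. Fix a $(\gamma,\Lambda)$-separated model $Q$ of depth at most $h$ with root $o$. Fix also a coupling of $v\sim D$ and $\omega\sim Q$ with $\mathbb E\|v-\hat v(\omega)\|_1\le\delta m$.

### 4.1 Stagewise Misreports

A *plan* specifies an allocation $x_j(A_j)\in[0,1]$ for every item $j$, and a price per item $p(Z_o)\in[0,1]$. We also write these as $x_j(\omega)$ and $p(\omega)$.

For a true history $a$ and a claimed history $a'$ of a node $t$, define $V_t(a,a')\in[0,1]$ from the bottom up. At a leaf, $V_j(a,a')=\hat v_j(a)\,x_j(a')$. At an internal node,
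$$V_t(a,a')=\sum_{c\text{ child of }t}\mu_c\,\bar V_c(a,a'),\qquad\mu_c=m_c/m_t.$$
Here $\bar V_c=V_c$ if $c$ is a leaf. Otherwise
$$\bar V_c(a,a')=\max\ \mathbb E\,V_c(aZ,a'Z'),$$
where the maximum is over couplings $(Z,Z')$ of the laws of $Z_c$ given $a$ and given $a'$.

Thus $V_o(z,z')$ is the best value per item for a bidder with root variable $z$ who claims $z'$ and then misreports one variable at a time. Each claimed variable must have the law that her earlier claims predict.

Next we define the random group. Let $N=\lceil\Lambda/\gamma^2\rceil$ and $s=N^h$. Start with the list $(o)$. In each of $h$ rounds, replace every internal entry by $N$ of its children, drawn independently with probabilities $\mu_c$, and replace every leaf by $N$ copies of itself. The final list is $S$. It determines all the earlier lists, and each of its entries is uniform on $[m]$. Put
$$\mathrm{val}_S(v,\omega')=\frac1s\sum_{k=1}^s v_{S_k}\,x_{S_k}(\omega').$$

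**Lemma 4.** *Take any joint law of $(S,\omega,\omega')$ under which each of $\omega$ and $\omega'$ has law $Q$ and is independent of $S$. Then*
$$\mathbb E\big(\mathrm{val}_S(\hat v(\omega),\omega')-V_o(Z_o,Z'_o)\big)^+\le2h\gamma.$$

*Proof.* Let $c$ be an internal non-root node, and let $a,a'$ be histories of its parent. Linear programming duality gives functions $\varphi=\varphi_c^{a,a'}$ and $\psi=\psi_c^{a,a'}$ with
$$\varphi(z)+\psi(z')\ge V_c(az,a'z'),\qquad\mathbb E[\varphi(Z_c)\mid a]+\mathbb E[\psi(Z_c)\mid a']=\bar V_c(a,a').$$
Both can be taken $[0,1]$-valued. Indeed, first replace $\varphi$ by $\max_{z'}(V_c-\psi)$, whose oscillation is at most $1$. Shift the two functions in opposite directions so that $\min\varphi=0$. Then replace $\psi$ by $\max_z(V_c-\varphi)$. For a leaf $c$, use the constants $\varphi=V_c(a,a')$ and $\psi=0$.

Suppose an internal entry $t$ of the list is replaced by $c_1,\dots,c_N$. Let
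$$\Delta=\max_{a'}\left(\frac1N\sum_k\varphi_{c_k}^{A_t,a'}(Z_{c_k})-\sum_c\mu_c\,\mathbb E\big[\varphi_c^{A_t,a'}(Z_c)\mid A_t\big]\right)^+.$$
Define $\Delta'$ symmetrically from $\psi$ and $\omega'$, maximizing over the true history $a$. Then
$$\frac1N\sum_kV_{c_k}(A_{c_k},A'_{c_k})\le V_t(A_t,A'_t)+\Delta+\Delta'.\tag{4}$$

The variable $\Delta$ depends only on $(S,\omega)$, so its law does not depend on the coupling. Condition on $t$ and $A_t$, and fix $a'$. The expression inside $\Delta$ is a sum of two centered terms:

- the error from sampling $N$ children, given $\omega$;
- the sum $\sum_c\mu_c(\varphi_c(Z_c)-\mathbb E\varphi_c)$ over internal children, whose terms are independent.

By Hoeffding's lemma and separation, the expression is subgaussian with variance proxy at most
$$\frac1{4N}+\frac14\sum_{c\text{ internal}}\mu_c^2\le\frac{\gamma^2}{2\ell_t}.$$
The expected maximum of $H_t$ such variables and zero is at most $\sqrt{2\cdot\frac{\gamma^2}{2\ell_t}\cdot\ln(2H_t)}=\gamma$. So $\mathbb E\Delta\le\gamma$, and likewise $\mathbb E\Delta'\le\gamma$.

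The average of $V_t(A_t,A'_t)$ over the list starts at $V_o(Z_o,Z'_o)$ and ends at $\mathrm{val}_S(\hat v(\omega),\omega')$. Averaging (4) over each list and summing over the $h$ rounds proves the lemma. ∎

### 4.2 From Plans to Truthful Menus

Let $u^*(z)=\max\{0,\ \max_{z'}[V_o(z,z')-p(z')]\}$, and let $u_0=\mathbb E[v\cdot x(\omega)/m-p(\omega)]$. The *regret* of the plan is $\mathbb E u^*(Z_o)-u_0$.

We will build a menu for each group $S$. It has a free null option and one option for each $\omega'$. A bidder with values $v_S$ who picks $\omega'$ has utility $\mathrm{val}_S(v,\omega')$ minus a nonnegative price.

**Lemma 5.** *Let $\xi>0$ be at least the regret plus $\delta+2h\gamma$. For every $S$ there are prices, and a randomized choice of a utility-maximizing option for each element of $\Sigma_S$, such that:*

1. *when $v\sim D$, each $\omega'$ is chosen with probability at most $Q(\omega')$;*
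2. *on average over $S$, the expected price paid is at least $\mathbb Ep-2\sqrt\xi$.*

*Proof.* Let $\eta=\min\{1,\sqrt\xi\}$. Give the pair $(v_S,\omega')$ the weight $\mathrm{val}_S(v,\omega')-(1-\eta)p(\omega')$. Let $\Gamma_S$ be a measure of maximum total weight among those whose marginals are at most the law of $v_S$ and at most $Q$, respectively. Let $\lambda(\omega')\ge0$ be optimal dual variables for the second set of constraints.

Price $\omega'$ at $(1-\eta)p(\omega')+\lambda(\omega')$. Types in the support choose according to $\Gamma_S$, and their unmatched mass takes the null option. These choices maximize utility, by complementary slackness. Every other type chooses any best option. This gives the first property.

Below, $\mathbb E_\Gamma$ denotes integration against $\Gamma_S$, averaged over $S$. The law of $(v_S,\omega)$ under our fixed coupling is a feasible measure, so
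$$\mathbb E_\Gamma[\mathrm{val}_S-p]+\eta\,\mathbb E_\Gamma[p]\ \ge\ u_0+\eta\,\mathbb Ep.\tag{5}$$

Extend $\Gamma_S$ to a full coupling of $v_S$ and $\omega'$, and draw $(v,\omega)$ from its conditional law given $v_S$. Replacing $v$ by $\hat v(\omega)$ changes $\mathrm{val}_S$ by at most $\delta$ in expected absolute value. Also, $V_o(Z_o,Z'_o)-p(Z'_o)\le u^*(Z_o)$ and $u^*\ge0$. So Lemma 4 gives
$$\mathbb E_\Gamma[\mathrm{val}_S-p]\le\mathbb Eu^*(Z_o)+\delta+2h\gamma\le u_0+\xi.$$
Together with (5), this yields $\mathbb E_\Gamma[p]\ge\mathbb Ep-\xi/\eta$. The expected price is at least $(1-\eta)\mathbb E_\Gamma[p]\ge\mathbb Ep-\xi/\eta-\eta$. This proves the second property when $\xi\le1$, and that property is trivial when $\xi>1$. ∎

### 4.3 Averaging an Optimal Mechanism

**Lemma 6.** *Let $(\pi,P)$ be the bidder's interim rule in a BIC and interim IR mechanism. The plan*
$$x_j(A_j)=\mathbb E[\pi_j(v)\mid A_j],\qquad p(Z_o)=\mathbb E[P(v)\mid Z_o]/m$$
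*has regret at most $3\delta$.*

*Proof.* Put
$$u(z)=\mathbb E[v\cdot\pi(v)-P(v)\mid Z_o=z]/m,\qquad\delta(z)=\mathbb E[\|v-\hat v(\omega)\|_1\mid Z_o=z]/m.$$
Both are nonnegative.

Fix root values $z,z'$. Generate $\omega$ and $\omega'$ together from the top down. At each node, use fresh randomness and the coupling that attains $\bar V_c$. Their laws are $Q(\cdot\mid z)$ and $Q(\cdot\mid z')$. Draw $v$ given $\omega$, and independently $v'$ given $\omega'$, using the conditional laws of our fixed coupling.

Fix an item $j$, and imagine generating the path to $j$ first. Each remaining variable of $\omega'$ has, given everything generated before it, its usual law under $Q$. Thus, given both $A_j$ and $A'_j$, the law of $\omega'$ is $Q(\cdot\mid A'_j)$. It follows that
$$\mathbb E[\hat v_j(A_j)\,\pi_j(v')]=\mathbb E[\hat v_j(A_j)\,x_j(A'_j)].$$
Averaging over $j$ gives $\mathbb E[\hat v(\omega)\cdot\pi(v')]/m=V_o(z,z')$.

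Incentive compatibility says that type $v$ does not gain by bidding $v'$. Taking expectations gives $V_o(z,z')-p(z')\le u(z)+\delta(z)$. Hence $\mathbb Eu^*\le\mathbb Eu+\delta$.

Finally, $\hat v_j$ is a function of $A_j$, so $\mathbb E[\hat v(\omega)\cdot x(\omega)]=\mathbb E[\hat v(\omega)\cdot\pi(v)]$ under the fixed coupling. Replacing $\hat v(\omega)$ by $v$ on both sides gives $u_0\ge\mathbb Eu-2\delta$. ∎

*Proof of Theorem 2.* Let $\gamma=\varepsilon^2/(256K)$ and $h=3K$. By Theorem 1, each $D_i$ is $(\delta_i+14K\gamma)$-close to a separated model $Q_i$. Apply Lemma 6 to an optimal mechanism $M$. Then apply Lemma 5 with
$$\xi_i=4(\delta_i+14K\gamma)+6K\gamma\le4\delta_i+\varepsilon^2/4.$$

Set $y_{i,S}=(m/s)\Pr[S]$, using bidder $i$'s random group. Its entries are uniform, so the slots of each item have total weight $1$. Let $P_{i,S}$ be $s\,y_{i,S}$ times the expected price paid in the menu of $S$. Bidder $i$'s expected payment then falls short of her payment in $M$ by at most $2m\sqrt{\xi_i}\le m(\varepsilon+4\sqrt{\delta_i})$.

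It remains to deliver the allocations. To sell item $j$, do the following independently for each bidder $i$.

1. Draw a slot $(S,k)$ of $j$ with probability $y_{i,S}$, and let her bids choose an option from the menu of $S$.
2. If the option is null, mark her inactive and draw $\omega'_i$ from the normalized mass of $Q_i$ that the menu leaves unused. If none is left, draw from $Q_i$. Otherwise, let $\omega'_i$ be the chosen option.
3. Draw $v'_i$ from the conditional law of her type, given that $A_j$ equals the history of $j$ in $\omega'_i$.

Run $M$ on $(v'_1,\dots,v'_n)$, and give item $j$ to its winner if she is active.

For every choice of slots, truthful bidding makes $\omega'_i\sim Q_i$, by the first property of Lemma 5. Thus the $v'_i$ are independent with laws $D_i$. A bidder who chooses $\omega'_i$ therefore receives item $j$ with probability exactly $x_j(\omega'_i)$, as her menu promises. Since every choice from a menu maximizes utility, (1) and (2) hold. ∎

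## 5 Learning Near-Optimal Auctions in Polynomial Time

**Theorem 3 (Efficient Learning).** *Fix $n$, $K$, $\varepsilon$ and a finite set $\Sigma\subset[0,1]$ of rationals. For $\alpha\in(0,1/2)$, there is an algorithm that takes $O(\log(m/\alpha))$ samples from each $D_i$, runs in time $\mathrm{poly}(m,\log(1/\alpha))$, and outputs an ex-post IR mechanism that runs in polynomial time. With probability at least $1-\alpha$, the mechanism is exactly BIC for $D$ and has revenue at least*
$$\mathrm{OPT}(D)-\varepsilon m-4m\sum_i\sqrt{\delta_i},$$
*whenever each $D_i$ is $\delta_i$-close to a width-$K$ source.*

The constraints of Definition 2 are linear, so we optimize over them using empirical marginals. A lie about one item affects groups of total weight at most one. A small strict incentive on each item therefore absorbs the estimation error. The proof is in Appendix C.

If $\min\Sigma>0$, then $\mathrm{OPT}(D)\ge m\min\Sigma$, and for sources Theorem 3 gives a multiplicative approximation scheme.

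The terms $\delta_i$ extend the theorem to models that are not sources. For example, suppose that items are independent given a latent vector in $[0,1]^r$, and that their marginals are Lipschitz in that vector. Rounding the vector shows that the prior is $\delta$-close to a source whose width does not depend on $m$.

## 6 Limits of Locality and of Efficient Learning

### 6.1 Pathwidth Is the Boundary of Locality

Both lower bounds use one buyer and the following kind of prior. The buyer is *low* or *high* with equal probability, and she has a random pattern in $\{0,1\}^{m/2}$. The items come in pairs, and the pattern selects one item from each pair. She values selected items at $1/2$ if she is low and at $1$ if she is high. She values the other items at zero.

**Lemma 7.** *If the pattern is independent of the class, then $\mathrm{OPT}\le m/4$.*

*Proof.* Let $b$ be the expected value that a low buyer receives, and let $P_L,P_H$ be the expected payments of the two classes. Individual rationality gives $P_L\le b$. A high buyer can imitate the low buyer with the same pattern, so $m/2-P_H\ge2b-P_L$. Hence $P_L+P_H\le m/2$. ∎

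**Theorem 4.** *For every $s$ there is a one-buyer prior, given by an MRF on a tree with at most four states per node, such that $\mathrm{OPT}\ge0.36m$ but every $s$-local mechanism earns at most $0.26m$.*

*Proof.* Let $q=1/(200s)$, and take a complete $B$-ary tree with $2/q$ levels of edges. Every node stores the class and a bit. The root's bit is $0$. Along each edge, the bit is copied, except that it flips independently with probability $q$ on odd levels if the class is low, and on even levels if the class is high. The bits at the bottom form the pattern, and each bottom node has its two items as leaves.

Let $D$ be this prior. Let $D'$ be the variant in which both classes flip on odd levels.

*Upper bound.* The paths from the root to the items of a group split into at most $2s$ segments. On each segment, the numbers of odd and even levels differ by at most one. So the parity of its flips changes in law by at most $q$ in total variation between $D$ and $D'$. The two marginals on the group are therefore within $2sq=0.01$ in total variation.

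With one buyer, a local mechanism is truthful for every prior. It earns at most $m/4$ under $D'$, by Lemma 7. Since $0\le P_S\le s\,y_S$ and $\sum_Ss\,y_S=m$, it earns at most $0.26m$ under $D$.

*Lower bound.* View $D$ as a tree model whose root variable is the class. Its depth and its numbers of histories do not depend on $B$. It is thus $(\gamma,\Lambda)$-separated with $\gamma\to0$ as $B\to\infty$.

Consider the plan that allocates the selected items, at a price per item of $0.25$ for low and $0.49$ for high. If the buyer claims the wrong class, then at each level only one of her true and claimed bits is random. The coupling is then unique, and the bottom bits agree with probability
$$\tfrac12\big(1+(1-2q)^{2/q}\big)\le0.51.$$
So $V_o(\text{high},\text{low})\le0.255$ and $V_o(\text{low},\text{high})\le0.13$. Claiming the true class gives at most the full values $0.5$ and $0.25$, which truthful reporting attains. The regret is therefore zero.

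Apply Lemma 5 with $\delta=0$, and weight its menus as in the proof of Theorem 2. For large $B$, the resulting mechanism earns at least $(0.37-2\sqrt{2h\gamma})m\ge0.36m$. ∎

Robertson and Seymour [24] proved that a minor-closed class of graphs either has bounded pathwidth or contains every forest. Theorems 2 and 4 thus give a characterization.

**Corollary 1.** *Let $\mathcal G$ be a minor-closed class of graphs. The following are equivalent.*

1. *For every alphabet size and every $\varepsilon>0$, there is an $s$ such that $s$-local mechanisms come within $\varepsilon m$ of the optimum for all one-buyer MRF priors on graphs in $\mathcal G$, with latent nodes allowed.*
2. *$\mathcal G$ has bounded pathwidth.*

### 6.2 Bounded In-Degree Does Not Suffice

**Theorem 5.** *Assume that one-way functions exist. Consider one-buyer priors given by Bayesian networks of in-degree two, with three states per node and $\mathrm{poly}(m)$ latent nodes. No polynomial-time algorithm, given samples from such a prior, outputs with probability $2/3$ a circuit for a truthful, ex-post IR mechanism with revenue at least $\mathrm{OPT}-m/100$.*

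Polynomially many samples do suffice for these priors [7]. The proof is in Appendix D.

## A Further Related Work

The closest algorithmic work is that of Daskalakis and Weinberg [11], who shrink the revenue linear program when the prior is symmetric in the items. For a known model with one latent variable, rounding sorts the items into a few exchangeable classes, which makes their method a natural approach. A general chain has no such symmetry.

Armstrong [1] studies tariffs for many products, including tastes correlated through a few common factors. Rubinstein [25] approximates the best partition of independent items into priced bundles. Our groups overlap and carry lottery menus, and they compete with the unrestricted optimum.

Recovering or sampling from a graphical model is computationally hard in several settings [5, 23]. Our algorithm avoids both tasks.

Several of our tools adapt known ideas.

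- Coupling a chain through random maps is familiar from Propp and Wilson [22].
- The slow variable in Lemma 1 is a quantitative relative of the decompositions of Blackwell [6] and Sonin [27].
- Lemma 3 uses the pigeonhole argument on scales that is common in regularity lemmas.
- The recursion for $V_t$ is that of nested optimal transport [21].
- Disciplining many reports through their distribution is the idea behind the linking mechanisms of Jackson and Sonnenschein [17].
- Lemma 5 adapts the matching method of [16, 4], with the price discount of [11, 26].
- Theorem 5 combines the hidden-type construction of [12] with the use of pseudorandom functions in [18].

## B Missing Proof from Section 3

*Proof of Lemma 3.* Let $J=\lceil h^2/\gamma\rceil$ and $\rho=(1+h\ln R)/\gamma^2$. We rebuild the tree from the top down. When we process a node $t$, we have a bound $\ell\ge2$ on the logarithm of twice the number of histories of its new parent. At the root, take $\ell=2$.

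Put $M_i=\ell\rho^i$. Each item has at most $h$ internal ancestors. So for some $i\in\{0,\dots,J-1\}$, at most $hm_t/J$ items below $t$ have an internal ancestor $u$ with
$$m_t/M_{i+1}<m_u\le m_t/M_i.$$
Change the values of those items to zero.

The internal nodes $u$ in the subtree of $t$ with $m_u>m_t/M_i$ form a connected set that contains $t$ and has at most $hM_i$ members. Merge them into one node, whose variable lists their variables. Attach the zeroed items, and the leaves of the merged nodes, directly to it.

Every other item below $t$ lies in a maximal subtree with at most $m_t/M_{i+1}$ leaves whose parent was merged. Make these subtrees the internal children of the new node. They are independent given its history. Moreover,
$$\ell_t\le\ell+hM_i\ln R\le\gamma^2M_{i+1},$$
so the separation inequality holds. Process these children with the bound $\gamma^2M_{i+1}$, which lies between $2$ and $\ell\rho^J$.

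The recursion has at most $h$ levels. Thus at most $h^2m/J\le\gamma m$ items are zeroed, and every $\ell_t$ is at most $2\rho^{hJ}$. ∎

## C Missing Proof from Section 5

*Proof of Theorem 3.* Take $s$ from Theorem 2 with accuracy $\varepsilon/(3n)$. Let $d_\Sigma$ be the least gap between two elements of $\Sigma$; the case $|\Sigma|=1$ is trivial. Set
$$\kappa=\varepsilon/3,\qquad\tau=\frac{\kappa\,d_\Sigma^2}{10sn^2},\qquad\sigma=sn\tau.$$

With $O\big((|\Sigma|^s+\log(nm^s/\alpha))/\tau^2\big)$ samples, the empirical marginals of all groups are within $\tau$ of the true ones in total variation, with probability at least $1-\alpha$. Assume that this holds.

Let $\hat X$ be defined like $X$, but with empirical marginals. For every coefficient vector $c\in[-1,1]^s$,
$$\big|c\cdot(X_{i,S}(b)-\hat X_{i,S}(b))\big|\le\sigma y_{i,S}.\tag{6}$$

**The linear program.** Maximize the empirical revenue over the variables of Definition 2. Use $\hat X$ in place of $X$, and relax (2) by $3\sigma y_{i,S}$. This program has size $m^{O(ns)}$.

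Take the mechanism of Theorem 2, and replace each payment by $(P_{i,S}-\sigma y_{i,S})^+$. By (6), the result is feasible for the program. The lower payments cost at most $n^2\tau m$, and passing to empirical marginals costs at most $n\tau m$. So the value of the program is within $2n^2\tau m$ of that mechanism's revenue, or higher.

**The mechanism.** With probability $1-\kappa$, allocate according to the solution of the program. If bidder $i$ bids $b$ on the group $S$ and wins an item through the slot $(S,k)$, charge her $r\,b_k$ for it, where
$$r=\frac{P_{i,S}(b)}{b\cdot\hat X_{i,S}(b)}\in[0,1],$$
with $0/0=0$.

With probability $\kappa$, choose a uniformly random bidder instead. Draw a uniform price in $[0,1]$ for each item, and sell her the item at that price if her bid is at least the price. Both branches are ex-post IR.

**Incentives.** In the first branch, a bidder with values $a$ and bids $b$ on $S$ gets expected utility $(a-rb)\cdot X_{i,S}(b)$ from that group. By (6), this is within $\sigma y_{i,S}$ of $a\cdot\hat X_{i,S}(b)-P_{i,S}(b)$. So a misreport gains at most $5\sigma y_{i,S}$ from each group that it changes.

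The groups that contain a given item have total weight at most $1$. Misreporting $t$ items therefore gains at most $5\sigma t$ in the first branch. In the second branch, it loses at least $t\,d_\Sigma^2/(2n)$. Since $\kappa d_\Sigma^2/(2n)=5\sigma$, the mechanism is BIC.

**Revenue.** By (6) and the accuracy of the marginals, the first branch earns at least the value of the program minus $2n^2\tau m$. Mixing with the second branch loses at most $\kappa m$. Beyond the terms in $\delta_i$, the total loss is at most $(\varepsilon/3+4n^2\tau+\kappa)m\le\varepsilon m$. ∎

## D Missing Proof from Section 6

*Proof of Theorem 5.* One-way functions yield pseudorandom functions $f:\{0,1\}^\lambda\to\{0,1\}$ [13]. Let $C:\{0,1\}^{\lambda+1}\to\{0,1\}^{m/2}$ be an efficiently encodable code of relative distance at least $1/4$, with $m=\mathrm{poly}(\lambda)$. A Reed–Solomon code concatenated with a Hadamard code suffices.

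Use a prior of the kind in Section 6.1. Draw $u$ uniformly. The pattern is $C(u,f(u))$ if the buyer is low, and $C(u,1-f(u))$ if she is high. The gates of a fan-in-two circuit for this process are the latent nodes of the required network.

Offer the items selected by each low pattern for $0.25m$, and those selected by each high pattern for $0.37m$. A high buyer gets utility $0.13m$ from her own pattern, and at most $0.125m$ from a low pattern. A low buyer buys her own pattern. So $\mathrm{OPT}\ge0.31m$.

Let $D'$ be the prior in which $f(u)$ is replaced by a fresh random bit. By Lemma 7, every truthful IR mechanism earns at most $0.25m$ under $D'$.

Given oracle access to $f$, generate samples and run the supposed learner. Clip the payments of its mechanism to $[0,m]$. Estimate its revenue to within $0.01m$, both on further samples generated from the oracle and on samples from $D'$. Accept if the two estimates differ by more than $0.025m$.

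If $f$ is pseudorandom, the two revenues differ by at least $0.05m$ with probability at least $2/3$, so the test accepts with probability at least $2/3-o(1)$. If $f$ is truly random, the samples are distributed as samples from $D'$ unless some $u$ repeats, so the test accepts with probability $o(1)$. This contradicts pseudorandomness. ∎
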